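\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Tor}{(\C^*)^2}
\newcommand{\MV}{{\operatorname{MV}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\renewcommand{\phi}{\varphi}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{defin}[theo]{{\sc Definition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title{Multiple roots and Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The mixed area of two Newton polygons counts the common roots of two Laurent
polynomials, but it does not tell us how many of these roots can come
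together. We determine, up to absolute constants, the largest multiplicity
of an isolated root of two square-free Laurent polynomials supported in
given lattice polygons. It is the smaller of the mixed area and the sum of
the two areas. The upper bound is global: the multiplicities of all the
roots, each diminished by one, add up to at most six times the sum of the
areas. The proof applies the Thom conjecture for $S^2\times S^2$ to the
difference of the two curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theorems of Kushnirenko and Bernstein \cite{Ku,Be} express the number of
roots of a system of Laurent polynomials in terms of its Newton polytopes.
The companion problem is to find how large the multiplicity of a single root
can be. It has been studied from several directions \cite{Ga,KS,Ni,BDF}, but
even for two equations in two unknowns the known upper and lower bounds are
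far apart.

There are two natural guesses. Each additional order of contact between two
curves is one condition on their coefficients, so one might expect the
largest multiplicity to be about the number of coefficients. On the other
hand, nothing obvious prevents all the roots from coming together. For
curves of bidegrees $(n,m)$ and $(m,n)$, with $n$ much larger than $m$, the
first guess has order $nm$ and the second has order $n^2$. The purpose of
this article is to show that for reduced curves the number of coefficients
is an upper bound, up to an absolute constant, whatever the Newton polygons
may be.

The problem involves the following data:
\begin{itemize}

\item Two convex lattice polygons $P,Q\subset\R^2$. We write $A(P)$ for the
Euclidean area, $\#P$ for the number of lattice points, and
$$\MV(P,Q)=A(P+Q)-A(P)-A(Q)$$
for the mixed area.

\item Two nonzero Laurent polynomials $f,g\in\C[x^{\pm1},y^{\pm1}]$ whose
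exponents lie in $P$ and in $Q$, respectively. We assume that each of them
is square-free.

\item The isolated solutions $p\in\Tor$ of $f=g=0$, which we call {\it
roots\/}, together with their multiplicities
$I_p=I_p(f,g)=\dim_\C{\mathcal O}_p/(f,g)$.

\end{itemize}

Bernstein's bound reads $\sum_pI_p\le \MV(P,Q)$. The mixed area is not
controlled by the two areas; it is unbounded even on pairs of triangles of
area $\frac12$. Our first result says that the part of the sum which is due
to multiple roots is controlled by them.

\begin{maintheo}\label{main}
Let $f$ and $g$ be square-free Laurent polynomials with Newton polygons $P$
and $Q$. Then
\begin{equation}\label{mainineq}
\sum_p\,(I_p-1)\ \le\ 6\,\big(A(P)+A(Q)\big)\,,
\end{equation}
where $p$ runs over the isolated roots in $\Tor$. If the sum is restricted
to the roots at which both curves are nonsingular, then $6$ may be replaced
by $4$.
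\end{maintheo}

By Pick's formula, every root therefore has multiplicity less than
$6(\#P+\#Q)$. Multiple factors must be excluded, as the system
$(x-1)^a=(y-1)^b=0$ shows. No other condition is placed on the singularities
of the curves or on their behavior at infinity.

For two-dimensional lattice polygons $P$ and $Q$, let $M(P,Q)$ denote the
largest multiplicity of a root of a pair $f,g$ as above. Together with
Bernstein's bound, Theorem \ref{main} gives the order of magnitude of this
number in every case:

\begin{maintheo}\label{order}
For all two-dimensional convex lattice polygons $P$ and $Q$,
$$\frac1{16}\ \le\ \frac{M(P,Q)}{\min\big\{\MV(P,Q),\ A(P)+A(Q)\big\}}\ \le\ 7\,.$$
\end{maintheo}

Since \eqref{mainineq} involves all the roots at once, it also bounds the
number of distinct roots from below. Call the system {\it nondegenerate at
infinity\/} if for no nonzero weight do the initial forms of $f$ and $g$
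have a common zero in $\Tor$.

\begin{maincor}\label{distinct}
Let $f,g,P,Q$ be as in Theorem \ref{main}, and put $\alpha=A(P)+A(Q)$.
\begin{itemize}

\item If the system is nondegenerate at infinity, then it has at least
$\MV(P,Q)-6\alpha$ distinct roots, and at least $\MV(P,Q)-12\alpha$ simple
ones.

\item For every automorphism $\Phi$ of the algebraic variety $\Tor$, the
system $f\circ\Phi=g=0$ has at most $6\alpha$ multiple roots, each of
multiplicity at most $6\alpha+1$.

\end{itemize}
\end{maincor}

For instance, if one curve is moved by the iterates of a hyperbolic monomial
automorphism, then the mixed area grows exponentially, while the number and
the orders of the tangencies with the other curve stay bounded.

We deduce Theorem \ref{main} from a more precise inequality on
$\PP^1\times\PP^1$. A curve there has bidegree $(a,b)$ if its equation has
degree $a$ in $x$ and $b$ in $y$. At a point $p$ of a reduced curve $X$,
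with Milnor number $\mu_p$ and multiplicity $m_p$, we put
$$\De_p(X)=\mu_p+m_p-1\,.$$
This number vanishes at nonsingular points. We write $t_+=\max\{t,0\}$.

\begin{maintheo}\label{bidegree}
Let $X,Y\subset\PP^1\times\PP^1$ be reduced curves with no common component,
of bidegrees $(a,b)$ and $(a',b')$, where $a>a'\ge0$ and $b'>b\ge0$. Then
\begin{equation}\label{biineq}
\sum_{p\in X\cap Y}\big(I_p-1-\De_p(X)-\De_p(Y)\big)_+\ \le\
2b\,(a-1)+2a'\,(b'-1)\,.
\end{equation}
\end{maintheo}

Thus smooth curves of bidegrees $(n,m)$ and $(m,n)$, with $n>m$, meet in at
least $n^2+m^2-4m(n-1)$ distinct points. The example in \S\ref{s-example}
has $\sum(I_p-1)\ge4m(n-m)$ for all $n>3m$. So \eqref{biineq} is attained
when $m=1$, and it is asymptotically sharp for each fixed $m$.

Let us compare these statements with earlier ones. Gabrielov \cite{Ga}
bounded the multiplicity of a root in terms of the number $t$ of monomials
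alone, and his bound is exponential in $t^2$. Koiran and Skomra \cite{KS}
used Wronskians to obtain the bound $\frac52d^2t^2$ when one polynomial has
degree $d$ and the other has $t$ monomials. For dense polynomials of
bidegrees $(n,m)$ and $(m,n)$, neither improves on B\'ezout's number
$n^2+m^2$. Nikitin \cite{Ni} asked which multiplicities occur for given
supports, and constructed roots of high multiplicity by osculation; further
constructions are given in \cite{BDF}. The lower bound in Theorem
\ref{order} starts from the osculation construction. What we add to it is an
estimate of the resulting multiplicity and a proof that the polynomials can
be taken square-free.

Two special cases of Theorem \ref{bidegree} are classical. When $b=0$, the
curve $X$ is a union of fibers, and the inequality follows from the
Riemann--Hurwitz formula. With three fibers it contains the $abc$ theorem
for polynomials \cite{St}. When $X$ and $Y$ are the graphs $y=R_1(x)$ and
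$x=R_2(y)$ of rational functions, the roots are the fixed points of
$R_2\circ R_1$. The inequality then follows from Fatou's theorem that every
immediate parabolic basin contains a critical point \cite{Mi}. The theorems
of McQuillan and Yamanoi \cite{Gas,Ya} also bound from below the number of
distinct intersections of a fixed curve with a varying one, with constants
that depend on the fixed curve. For the present problem it is essential to
have an estimate that is uniform in both curves.

The proof is topological. We reverse the orientation of $Y$ and join it to
$X$ by a tube at each common point. One tube suffices, however high the
order of contact may be. Tangencies therefore produce a surface of small
genus in the class $[X]-[Y]$, whereas the Thom conjecture \cite{KM,Ru,OS}
bounds the genus of such a surface from below. The closest precedent for
this method is the recent work of Lundberg, Rosen and Zhang \cite{LRZ}. They
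bound the number of zeros of a polynomial in $z$ and $\bar z$ by conjugating
one factor of $\PP^1\times\PP^1$, passing to the symmetric square, and
applying the Thom conjecture there. They work with transverse intersections;
the tangencies, which they perturb away, are the subject of this article.
Genus bounds for both orientations of a four-manifold were used earlier by
Kotschick \cite{Ko}, in the setting of surface bundles.

Several questions remain. We do not know the best constants in Theorem
\ref{main}, although \S\ref{s-example} shows that they are at least $2$. Our
bounds involve all the lattice points of the polygons, and not only the
monomials that actually occur. So they do not answer the question, raised in
\cite{KS}, of whether the multiplicity is polynomially bounded for arbitrary
sparse supports. It would also be interesting to have an algebraic proof of
\eqref{biineq}, and to know whether anything similar holds for three or more
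unknowns, where the topological input has no counterpart.

\section{Background}\label{s-background}

In this section we record the two outside results on which the proofs rest,
and we work out an example.

\subsection{Newton polygons}

The Newton polygon of a Laurent polynomial is the convex hull of its
exponents. It may be a segment or a point. The Newton polygon of a product
is the Minkowski sum of the polygons of the factors, so the polygon of a
factor of $f$ has a lattice translate inside the polygon of $f$. The mixed
area is translation invariant, monotone and Minkowski additive in each
argument, and $\MV(P,P)=2A(P)$.

\begin{theo}[Bernstein \cite{Be}]\label{bernstein}
If $f$ and $g$ are supported in $P$ and $Q$, then the multiplicities of their
isolated common zeros in $\Tor$ add up to at most $\MV(P,Q)$. If $P$ and $Q$
are the Newton polygons and the system is nondegenerate at infinity, then
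all the common zeros are isolated and equality holds.
\end{theo}

\subsection{An example}\label{s-example}

The curves below have the same form as the examples in \cite{LRZ}, with the
coefficients now chosen to produce tangencies. We use the following fact,
which comes from the Vandermonde determinant: a nonzero polynomial in one
variable with at most $\nu$ terms has no nonzero root of multiplicity $\nu$
or more.

Let $m\ge1$ and $k>2m$. By linear algebra there are polynomials $U,W$ of
degree at most $2m$, not both zero, such that $s^kU(s)-W(s)$ vanishes to
order at least $4m+1$ at $s=1$. The order is then exactly $4m+1$, and all
$4m+2$ coefficients are nonzero. Moreover $U$ and $W$ are coprime, since
otherwise division by a common linear factor would leave at most $4m$ terms
and a root of multiplicity at least $4m$. In particular $U(1)=W(1)\ne0$.
Factor $U=U_1U_2$ and $W=W_1W_2$ into polynomials of degree $m$, and put
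$$f=x^kU_1(xy)-W_1(xy)\,,\qquad g=y^kU_2(xy)-W_2(xy)\,.$$

The bidegrees are $(n,m)$ and $(m,n)$ with $n=k+m$, and both Newton polygons
are parallelograms of area $km$. Both curves are nonsingular in $\Tor$, and
$s=xy$ is a local coordinate on each. On the curve $f=0$ we have
$$g=\frac{s^kU(s)-W(s)}{W_1(s)}\,.$$
Hence each of the $k$ points of this curve with $s=1$ is a root of
multiplicity $4m+1$. These points contribute
$$4mk\ =\ 4m(n-m)\ =\ 2\big(A(P)+A(Q)\big)$$
to the sums in Theorems \ref{main} and \ref{bidegree}.

\subsection{Surfaces in a product of spheres}

Let $S=\PP^1\times\PP^1$, with a product K\"ahler form $\omega$. Let $V$ and
$H$ be the homology classes of the lines $\{x=\mathrm{const}\}$ and
$\{y=\mathrm{const}\}$, so that $V^2=H^2=0$ and $V\cdot H=1$. A curve of
bidegree $(a,b)$ has class $aV+bH$. If $Z\subset S$ is a closed embedded
symplectic surface in this class, connected or not, then the adjunction
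formula gives
\begin{equation}\label{adjunction}
\chi(Z)=c_1(S)\cdot[Z]-[Z]^2=2a+2b-2ab\,.
\end{equation}

\begin{theo}[{\cite{Ru}}; see also \cite{KM,OS}]\label{thom}
Let $\Sigma\subset S$ be a smoothly embedded, closed, connected, oriented
surface of class $uV+vH$, where $uv\ne0$. Then the genus of $\Sigma$ is at
least $(|u|-1)(|v|-1)$.
\end{theo}

For $u,v>0$ this says that a smooth complex curve has the least genus in its
homology class, which is a case of the symplectic Thom conjecture \cite{OS}.
The other signs follow on applying complex conjugation to one or both
factors of $S$. We shall need the case $uv<0$.

\section{Intersections of germs of curves}\label{s-local}

The topological argument applies to smooth curves. In this section we show
that two singular germs can be smoothed so that most of their contact
survives.

Let $f,g$ be reduced holomorphic germs vanishing at $0\in\C^2$, with no
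common factor, and let $m,m'$ be their multiplicities. Choose coordinates
$(x,y)$ so that the line $x=0$ is tangent to neither germ. Up to units,
$$f=\prod_{i=1}^{m}(y-y_i)\,,\qquad g=\prod_{j=1}^{m'}(y-z_j)\,,$$
where the $m+m'$ convergent Puiseux series $y_i(x),z_j(x)$ are distinct. We
refer to them as the {\it sheets\/}. Each sheet has order at least $1$ in
$x$. Writing $\nu$ for the order in $x$, we have
\begin{equation}\label{puiseux}
I_0(f,g)=\sum_{i,j}\nu(y_i-z_j)\,,\qquad
\De_0(f)=I_0\Big(f,\frac{\partial f}{\partial y}\Big)
=\sum_{i\ne i'}\nu(y_i-y_{i'})\,,
\end{equation}
and similarly for $\De_0(g)$. The last sum is over ordered pairs. The
identity $\De_0(f)=I_0(f,\partial f/\partial y)$ is Teissier's lemma, and
the other two come from the resultant; see \cite[\S I.3]{GLS}.

\subsection{Close pairs of sheets}

\begin{defin}\label{close}
The pair $(y_i,z_j)$ is close if $\nu(y_i-z_j)>\nu(y_i-\xi)$ for every sheet
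$\xi$ other than $y_i$ and $z_j$.
\end{defin}

For a close pair we have $\nu(z_j-\xi)=\nu(y_i-\xi)$ for all such $\xi$. So
the definition is symmetric in $f$ and $g$, and a sheet belongs to at most
one close pair.

\begin{lem}\label{clusters}
We have
$$I_0(f,g)-1-\De_0(f)-\De_0(g)\ \le
\sum_{(y_i,z_j)\ \mathrm{close}}\big(\nu(y_i-z_j)-1\big)\,.$$
\end{lem}

\begin{proof}
If $m=m'=1$, then the only pair is close and equality holds. Assume that
$m+m'\ge3$.

For $r>0$, the relation $\nu(\xi-\xi')>r$ is an equivalence relation on the
sheets. If a class $K$ contains $\alpha_K$ sheets of $f$ and $\beta_K$
sheets of $g$, then \eqref{puiseux} gives
\begin{multline*}
I_0(f,g)-\De_0(f)-\De_0(g)\\
=\int_0^\infty\sum_K\big[\alpha_K\beta_K-\alpha_K(\alpha_K-1)
-\beta_K(\beta_K-1)\big]\,dr\,.
\end{multline*}
The bracket equals $1$ when $\alpha_K=\beta_K=1$, and it is nonpositive for
all other pairs of nonnegative integers. A class with $\alpha_K=\beta_K=1$
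is a close pair. A close pair $(y_i,z_j)$ can be a class only for
$1\le r<\nu(y_i-z_j)$, because for $r<1$ all the sheets lie in a single
class. The lemma follows.
\end{proof}

\subsection{Smoothing two germs}

\begin{lem}\label{smoothing}
There is a neighborhood $\Omega$ of $0$ with the following property. For
every $\delta>0$ there are holomorphic functions $\wt f,\wt g$ on $\Omega$
such that
\begin{itemize}
\item $|\wt f-f|<\delta$ and $|\wt g-g|<\delta$ on $\Omega$;
\item $0$ is a regular value of $\wt f$ and of $\wt g$;
\item $\wt f$ and $\wt g$ have a finite set $\Lambda$ of isolated common
zeros, all within distance $\delta$ of $0$, with
$$\sum_{q\in\Lambda}\big(I_q(\wt f,\wt g)-1\big)\ \ge\
I_0(f,g)-1-\De_0(f)-\De_0(g)\,.$$
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $f$ and $g$ are the Weierstrass polynomials above, since
the units can be restored at the end. Take for $\Omega$ a small bidisk over
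whose closure all the sheets converge.

The monodromy around $x=0$ permutes the close pairs. Since each member of a
close pair determines the other, the two members have orbits of the same
length $n$. They are therefore power series in $t=x^{1/n}$:
$$y_i=\phi(t)\,,\qquad z_j=\psi(t)=\phi(t)+t^ku(t)\,,\qquad u(0)\ne0\,.$$
The orbit of this pair contributes $n(k/n-1)\le k-1$ to the sum in Lemma
\ref{clusters}. It is enough to produce one common zero of multiplicity $k$
for each orbit, with different orbits giving different points.

For small $\ep>0$, put
$$\psi_\ep(t)=\phi(t)+(t-\ep^{1/n})^k\,u(t)\,.$$
Replace the irreducible factor $\prod_{\zeta^n=1}(y-\psi(\zeta t))$ of $g$
by $\prod_{\zeta^n=1}(y-\psi_\ep(\zeta t))$. The new product is invariant
under $t\mapsto\zeta t$, so it is holomorphic in $(x,y)$. Different orbits
involve different factors of $g$. Making this replacement once for every
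orbit, we obtain a function $g_\ep$ that tends to $g$ uniformly on $\Omega$
as $\ep\to0$.

We claim that $f$ and $g_\ep$ each have only simple zeros on the line
$x=\ep$, if $\ep$ is small. This is clear for $f$. Over $x=\ep$, two sheets
$z_j,z_{j'}$ of $g$ are at a distance of exact order
$\ep^{\nu(z_j-z_{j'})}$. If $z_j$ belongs to a close pair $(y_i,z_j)$, then
its value has been moved by $O(\ep^{\nu(y_i-z_j)})$, which is of smaller
order by Definition \ref{close}. Otherwise it has not been moved. The same
applies to $z_{j'}$, and the claim follows.

Near the point $q=(\ep,\phi(\ep^{1/n}))$, the curves $f=0$ and $g_\ep=0$ are
thus the graphs of $\phi(x^{1/n})$ and $\psi_\ep(x^{1/n})$. They meet at $q$
with multiplicity $k$. Different orbits give different zeros of
$f(\ep,\cdot)$, hence different points $q$.

Finally, choose an integer $L$ larger than all the exponents $k$, and put
$$\wt f=f+\eta\,(x-\ep)^L\,,\qquad \wt g=g_\ep+\eta\,(x-\ep)^L\,.$$
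Off the line $x=\ep$, the zero sets are level sets of $f/(x-\ep)^L$ and
$g_\ep/(x-\ep)^L$. By Sard's theorem they are regular for almost every
$\eta$. At the zeros on the line, the $y$-derivatives do not vanish, by the
claim. Near each $q$ the two graphs have been changed by $O((x-\ep)^L)$, so
the multiplicity is still $k$. It remains to take $\ep$ small and then
$\eta$ small and generic.
\end{proof}

\section{A surface representing the difference of two curves}\label{s-tubes}

The following construction is the main point of the argument. It is a form
of the familiar fact that the $(2,2k)$ torus link, with its components
oppositely oriented, bounds an annulus.

\begin{lem}\label{tubes}
Let $Z_1,Z_2\subset S$ be closed, oriented, smoothly embedded surfaces with
exactly $N$ common points. Suppose that near each common point both are
complex curves with their complex orientations. Then $[Z_1]-[Z_2]$ is
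represented by a closed, oriented, smoothly embedded surface $\Sigma$ with
$$\chi(\Sigma)=\chi(Z_1)+\chi(Z_2)-2N\,.$$
If $Z_1\cup Z_2$ is connected, then so is $\Sigma$.
\end{lem}

\begin{proof}
At a common point choose holomorphic coordinates $(z,w)$ in which
$Z_1=\{w=0\}$ and $Z_2=\{w=h(z)\}$, where $h$ vanishes only at $z=0$. For
small $r>0$, the map
$$F(z,s)=\big(z,\,s\,h(z)\big)\,,\qquad |z|<2r,\quad -1<s<2\,,$$
takes its values in the coordinate chart. On the set $z\ne0$ it is an
embedding, whose image is a real three-manifold $\Gamma$. This manifold
meets $Z_1$ exactly in the level $s=0$, and $Z_2$ exactly in the level
$s=1$.

Remove the disks $|z|<r$ from $Z_1$ and $Z_2$, and insert the cylinder
$$F\big(\{|z|=r\}\times[0,1]\big)\,.$$
After the two corners are rounded inside $\Gamma$, the resulting surface is
smoothly embedded in the chart. The two disks and the cylinder form the
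boundary of the singular chain $F(\{|z|\le r\}\times[0,1])$, and in this
boundary the two disks appear with opposite orientations. The new surface
can therefore be oriented so as to agree with $Z_1$ and to disagree with
$Z_2$, and the replacement does not change the homology class of the cycle
$Z_1-Z_2$.

Do this at each of the $N$ points. Each step replaces two disks by an
annulus, so it lowers the Euler characteristic by $2$. It also joins the two
components that passed through the point, which gives the last assertion.
\end{proof}

\begin{rem}
If the orientation of $Z_2$ were kept, the complex smoothing of a point of
multiplicity $k$ would lower the Euler characteristic by $2k$. The resulting
genus would depend only on the intersection number, and would carry no
information about tangencies.
\end{rem}

\section{Curves of given bidegrees: Proof of Theorem \ref{bidegree}}

\subsection{Replacing the curves by smooth surfaces}

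Let $\Xi$ be the finite set consisting of the points of $X\cap Y$ and the
singular points of $X$ and of $Y$. Around each $p\in\Xi$ choose concentric
coordinate balls $B'_p\Subset B_p$. We take them so small that their
closures are pairwise disjoint, and that some open set of horizontal lines
and some open set of vertical lines miss all of them. On
$\overline{B_p}\setminus\{p\}$ the two curves are smooth and disjoint.

Let $f_p,g_p$ be the defining sections of $X,Y$, written in holomorphic
frames near $p$. If $p\in X\cap Y$, we assume that $\overline{B_p}$ lies in
the neighborhood given by Lemma \ref{smoothing}, and we take
$\wt f_p,\wt g_p$ from that lemma. At the other points of $\Xi$ we obtain
$\wt f_p,\wt g_p$ by adding small generic constants. Fix cutoff functions
$\rho_p$, supported in $B_p$ and equal to $1$ near $\overline{B'_p}$. Inside
$B_p$, replace the two defining sections by
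$$f_p+\rho_p\,(\wt f_p-f_p)\,,\qquad g_p+\rho_p\,(\wt g_p-g_p)\,.$$
Let $\wt X,\wt Y$ be the zero sets of the resulting smooth sections of
${\mathcal O}(a,b)$ and ${\mathcal O}(a',b')$.

Outside the shells $\overline{B_p}\setminus B'_p$, these zero sets are
smooth complex curves. On the shells the perturbations are $C^1$-small, by
the Cauchy estimates. So if they are small enough, the zero sets remain
regular and disjoint there, and their tangent planes remain close to complex
lines. Thus $\wt X$ and $\wt Y$ are closed embedded symplectic surfaces in
the classes of $X$ and $Y$.

The set $\wt X\cap\wt Y$ is a compact analytic subset of the union of the
balls $B'_p$, so it is finite. Let $N$ be its cardinality. The
multiplicities of its points add up to $[X]\cdot[Y]=ab'+a'b$. Denote the
left side of \eqref{biineq} by $T$. Since each point has multiplicity at
least $1$, Lemma \ref{smoothing} gives
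\begin{equation}\label{TN}
T\ \le\sum_{q\in\wt X\cap\wt Y}(I_q-1)\ =\ ab'+a'b-N\,.
\end{equation}

We also need to know that $\wt X\cup\wt Y$ is connected. Suppose that it is
the disjoint union of two nonempty closed sets. Each of them is a union of
components of $\wt X$ and $\wt Y$, so it has a class $u_iV+v_iH$, $i=1,2$.
This class is nonzero, because its $\omega$-area is positive. Intersecting
with generic horizontal and vertical lines that miss the balls, we see that
$u_i,v_i\ge0$. Disjointness gives $u_1v_2+u_2v_1=0$, so either $u_1=u_2=0$
or $v_1=v_2=0$. Both are impossible, since $u_1+u_2=a+a'>0$ and
$v_1+v_2=b+b'>0$.

\subsection{Completion of the proof}

Apply Lemma \ref{tubes} to $\wt X$ and $\wt Y$. It yields a connected
surface of class $(a-a')V-(b'-b)H$. By \eqref{adjunction}, the genus of this
surface is
$$1+N+(ab-a-b)+(a'b'-a'-b')\,.$$
By Theorem \ref{thom}, this number is at least
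$$(a-a'-1)(b'-b-1)=(ab'+a'b)-ab-a'b'-(a-a')-(b'-b)+1\,.$$
Rearranging, we find that
$$ab'+a'b-N\ \le\ 2ab-2b+2a'b'-2a'\,.$$
Together with \eqref{TN}, this proves Theorem \ref{bidegree}.\qed

\begin{rem}
Without any assumption on the bidegrees, we have
\begin{equation}\label{weak}
\sum_{p\in X\cap Y}\big(I_p-1-\De_p(X)-\De_p(Y)\big)_+\ \le\ 2ab+2a'b'\,.
\end{equation}
Indeed, if $(a-a')(b-b')<0$, this follows from Theorem \ref{bidegree}, after
interchanging $X$ and $Y$ if necessary. Otherwise
$\sum I_p=ab'+a'b\le ab+a'b'$.
\end{rem}

\section{Arbitrary polygons: Proof of Theorem \ref{main}}

We pass to a finite cover of $\Tor$ on which each of the two Newton polygons
fills at least half of its bounding rectangle. The degree of the cover will
cancel from the two sides of the inequality.

\subsection{A common pair of directions}

For a linear form $\ell$ on $\R^2$, let $w_\ell(P)=\max_P\ell-\min_P\ell$.

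\begin{lem}\label{directions}
Let $P,Q$ be convex lattice polygons, neither of which is a point. There are
linear forms $\ell_1,\ell_2$ with integer coefficients and with
$D:=|\det(\ell_1,\ell_2)|\ne0$, such that
$$w_{\ell_1}(P)\,w_{\ell_2}(P)\le2D\,A(P)\,,\qquad
w_{\ell_1}(Q)\,w_{\ell_2}(Q)\le2D\,A(Q)\,.$$
\end{lem}

\begin{proof}
If both polygons are segments, choose independent integer forms so that on
each segment one of them is constant. Otherwise we may assume that $Q$ is
two-dimensional.

Let $\lambda>0$ be the least number with $P-P\subset\lambda(Q-Q)$. Some
vertex $v$ of $P-P$ lies on an edge of $\lambda(Q-Q)$. Let $\ell_1$ be an
integer outer normal form of that edge. Then
$$\ell_1(v)=w_{\ell_1}(P)=\lambda\,w_{\ell_1}(Q)>0\,.$$
Let $\ell_2$ be a nonzero integer form vanishing on the lattice vector $v$.

The polygon $P$ has a chord equal to $v$, and $Q$ has a chord equal to
$v/\lambda$. So the image of either polygon under the map $(\ell_1,\ell_2)$
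has a horizontal chord whose length is its full width $w_{\ell_1}$. Joining
this chord to a highest and to a lowest point of the image, we see that the
image has area at least $\frac12w_{\ell_1}w_{\ell_2}$. Since the map
multiplies areas by $D$, the lemma follows.
\end{proof}

\subsection{The contribution of the singular points}

\begin{lem}\label{singular}
If $f$ is square-free with Newton polygon $P$, then
$$\sum_{p\in\Tor,\ f(p)=0}\De_p(f)\ \le\ 2A(P)\,.$$
\end{lem}

\begin{proof}
Let $\theta=x\,\partial/\partial x+c\,y\,\partial/\partial y$. Choose the
constant $c$ to be irrational, and such that $\theta$ is not tangent to the
curve $f=0$ at any of its finitely many singular points.

We check that $f$ and $\theta f$ are coprime. Since $f$ is square-free, an
irreducible factor $h$ of both would divide $\theta h$. Comparing Newton
polygons, we would have $\theta h=c'h$ for a constant $c'$. But distinct
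monomials are eigenvectors of $\theta$ with distinct eigenvalues, so $h$
would be a monomial, which is a unit.

Near a singular point $p$, take coordinates that are affine in $\log x$ and
$\log y$ and in which $\theta$ is the derivative in the second coordinate.
Then \eqref{puiseux} gives $\De_p(f)=I_p(f,\theta f)$. Both $f$ and
$\theta f$ are supported in $P$, so Theorem \ref{bernstein} bounds the sum
by $\MV(P,P)=2A(P)$.
\end{proof}

\subsection{Completion of the proof}

A common factor of $f$ and $g$ does not vanish at any isolated root.
Dividing by it changes neither the multiplicities nor the germs of the
curves at these roots, and does not increase the areas. So we may assume
that $f$ and $g$ are coprime. We may also assume that neither is a monomial.

Take $\ell_1,\ell_2$ and $D$ from Lemma \ref{directions}. Let
$\pi:\Tor\to\Tor$ be the homomorphism that pulls back the monomial with
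exponent $e\in\Z^2$ to $x^{\ell_1(e)}y^{\ell_2(e)}$. It is an unramified
covering of degree $D$. Let $X,Y\subset S$ be the closures of the curves
$f\circ\pi=0$ and $g\circ\pi=0$. They are reduced and have no common
component, and their bidegrees are
$$(a,b)=\big(w_{\ell_1}(P),w_{\ell_2}(P)\big)\,,\qquad
(a',b')=\big(w_{\ell_1}(Q),w_{\ell_2}(Q)\big)\,.$$
Each root $p$ has $D$ preimages, all with the same local invariants as $p$.
We apply \eqref{weak}, discard the points of $X\cap Y$ outside the torus,
and divide by $D$. By Lemma \ref{directions}, this gives
\begin{equation}\label{toric}
\sum_p\big(I_p-1-\De_p(f)-\De_p(g)\big)_+\ \le\ \frac{2ab+2a'b'}{D}\ \le\
4\big(A(P)+A(Q)\big)\,.
\end{equation}
The second assertion of Theorem \ref{main} is contained in \eqref{toric}.
The first follows from \eqref{toric} and Lemma \ref{singular}, applied to
$f$ and to $g$.\qed

\subsection{Proof of Corollary \ref{distinct}}

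For a system that is nondegenerate at infinity we have $\sum_pI_p=\MV(P,Q)$.
So the number of distinct roots is $\MV(P,Q)-\sum_p(I_p-1)$, and
\eqref{mainineq} applies. At a multiple root $I_p\le2(I_p-1)$, which gives
the estimate for the simple roots.

An automorphism of $\Tor$ is a monomial map, with matrix in
$\mathrm{GL}_2(\Z)$, followed by a translation. It preserves square-freeness
and the area of the Newton polygon, so the second assertion also follows
from \eqref{mainineq}.\qed

\section{Roots of high multiplicity: Proof of Theorem \ref{order}}

Since $A(P)+A(Q)\ge1$, the upper bound follows from Theorems \ref{main} and
\ref{bernstein}. For the lower bound we may assume that $A(P)\ge A(Q)$.

\subsection{Osculating curves}

We begin with the osculation construction (cf.\ \cite{Ni}). Because $Q$ is
two-dimensional, Bertini's theorem provides an irreducible $g$ with Newton
polygon $Q$. Let $C\subset\Tor$ be its zero curve. For a convex lattice
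polygon $R\subset P$, possibly degenerate, let $r(R)$ be the dimension of
the space of restrictions to $C$ of the polynomials supported in $R$.
Outside a finite subset of $C$, determined by a Wronskian, the nonzero
elements of this space vanish exactly to the orders $0,1,\dots,r(R)-1$. Fix
a nonsingular point $p\in C$ that avoids these finite sets for all
$R\subset P$. Then:
\begin{itemize}
\item there is an $f$ supported in $P$, not divisible by $g$, with
$I_p(f,g)=r(P)-1$;
\item if $h$ is a factor of this $f$, with Newton polygon $R$, then
$I_p(h,g)\le\#R-1$.
\end{itemize}
For the second statement, recall that $R$ has a lattice translate inside
$P$.

A multiple $gu$ is supported in $P$ exactly when $u$ is supported in the set
$$E=\{e\in\Z^2:\ e+Q\subset P\}\,.$$
Hence
\begin{equation}\label{rank}
r(P)=\#P-|E|\,.
\end{equation}
We treat separately the cases where $E$ is empty and where it is not.

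\subsection{The case where $Q$ does not fit into $P$}

Suppose that $E$ is empty. By \eqref{rank} and Pick's formula,
$$I_p(f,g)=\#P-1\ \ge\ A(P)\ \ge\ \tfrac12\big(A(P)+A(Q)\big)\,.$$
It suffices to show that $f$ is irreducible.

Write $f=h_1\cdots h_k$, with irreducible factors that may repeat, and let
$\Lambda_i$ be the set of lattice points of the Newton polygon of $h_i$.
Then $|\Lambda_i|\ge2$ and $\Lambda_1+\dots+\Lambda_k\subset P$. For
nonempty finite sets $\Lambda,\Lambda'\subset\Z^2$ one has
$|\Lambda+\Lambda'|\ge|\Lambda|+|\Lambda'|-1$. If both sets have at least
two elements, then equality holds only when they are arithmetic progressions
with the same difference \cite[Ch.~5]{TV}. Therefore
$$\#P-1=\sum_iI_p(h_i,g)\le\sum_i\big(|\Lambda_i|-1\big)
\le|\Lambda_1+\dots+\Lambda_k|-1\le\#P-1\,,$$
and equality holds throughout. If $k\ge2$, apply the equality case to
$\Lambda_1$ and $\Lambda_2+\dots+\Lambda_k$. It shows that their sum, which
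is all of $P\cap\Z^2$, lies on a line. This is impossible, so $k=1$.

\subsection{The case where $Q$ fits into $P$}

Suppose now that $E$ contains a vector $e=(e_1,e_2)$. We first show that
\begin{equation}\label{ranklower}
r(P)-1\ \ge\ \tfrac1{16}\,\MV(P,Q)\,.
\end{equation}

Among the triangles spanned by vertices of $Q$, choose one of largest area,
with vertices $q,\ q+w_1,\ q+w_2$. By maximality,
$$Q\ \subset\ q+[-w_1,w_1]+[-w_2,w_2]\,.$$
So for one of the two vectors $w=w_1,w_2$ we have $\MV(P,Q)\le4\kappa$,
where
$$\kappa=\MV\big(P,[0,w]\big)=\max_{u\in P}\det(w,u)-\min_{u\in P}\det(w,u)\,.$$
The polygon $P$ contains the lattice points $u_0=e+q$ and $u_0+w$. It has a
vertex $u_1$ with $|\det(w,u_1-u_0)|\ge\kappa/2$. The lattice triangle
$\tau\subset P$ with vertices $u_0,\ u_0+w,\ u_1$ then has area at least
$\kappa/4$.

Every chord of $\tau$ parallel to $w$, other than the base, is shorter than
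$w$. So the lattice points of $\tau$ other than $u_0+w$ are pairwise
incongruent modulo $\Z w$, and $P\cap\Z^2$ meets at least $\#\tau-1$
congruence classes. Each of these classes contains a point $u\in P$ with
$u+w\notin P$. On the other hand, every point $u$ of $E+q$ has both $u\in P$
and $u+w\in P$. Hence $|E|\le\#P-(\#\tau-1)$. By \eqref{rank} and Pick's
formula,
$$r(P)-1\ \ge\ \#\tau-2\ \ge\ A(\tau)\ \ge\ \kappa/4\,,$$
which proves \eqref{ranklower}. In particular $f(p)=0$.

It remains to make $f$ square-free. The polynomial $f+c\,x^{e_1}y^{e_2}g$ is
supported in $P$ and has the same intersection multiplicity with $g$ at $p$
as $f$ does. For all but at most one value of $c$, its differential at $p$
is nonzero. It then has exactly one irreducible factor vanishing at $p$, and
this factor occurs once. Multiplied by a suitable monomial, this factor is
supported in $P$, and it meets $g$ at $p$ with multiplicity $r(P)-1$. This
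completes the proof of Theorem \ref{order}.\qed

\end{document}
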